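# Bit-flip suppression to high order in the noise with dissipatively stabilized split cat qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bit-flip rate of a dissipatively stabilized squeezed cat qubit is of first order in the noise, with a coefficient $e^{-2\beta^2}$ set by the overlap of its two peaks. We show that deleting one term from its jump operator stabilizes states with no overlap, at essentially the same photon number, phase-flip rate and pump amplitude. Under photon loss and gain, the bit-flip dynamics then reduce exactly to a classical diffusion. We bound the rate from both sides, nonperturbatively, and find that it scales as $(\kappa_1/\kappa_2)^{\beta^2}$, where $\beta^2$ can reach about $\bar n^2+\bar n$ for $\bar n$ photons. We prove that the order of suppression still grows linearly with $\beta^2$ under dephasing, detuning and Kerr nonlinearity. The scheme is compatible with autonomous correction of phase flips, and its $Z$ gate leaves loss-induced bit flips unchanged at any speed.

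## I. Introduction

A suitably engineered environment can confine a quantum system to a chosen subspace [1]. Two-photon dissipation at a rate $\kappa_2$ does this for the span of two coherent states $|\pm\alpha\rangle$, and the resulting cat qubit has strongly biased noise [2,3]. Under single-photon loss at a rate $\kappa_1$, its bit-flip rate decreases as $e^{-2\alpha^2}$. This law follows from second-order perturbation theory [4] and from an instanton calculation [5]. Liang and Robin recently proved an exponential upper bound [6].

Schlegel *et al.* introduced the squeezed cat code [7]. Hillmann and Quijandría [8] showed how to stabilize it, and found that squeezing by $r$ improves the bit-flip factor to $e^{-2\beta^2}$, with $\beta=\alpha e^r$. Xu *et al.* [9] obtained the same factor with a parity-flipping dissipator that also corrects part of the phase flips. They observed that $\beta^2$ can reach $\bar n^2+\bar n$. Rousseau *et al.* [10] realized a related "moon cat" dissipator experimentally, and found numerically that it performs comparably to the squeezed cat qubit (SCQ). More recently, Hillmann *et al.* [11] developed a stroboscopic stabilization and derived first-order expressions for the bit-flip rate of the SCQ.

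Because that rate is of first order in the noise, a stronger confinement does not reduce it. Direkci *et al.* [12] avoid this limitation by encoding in the Fock states $|0\rangle$ and $|n\rangle$, which gives a rate of order $(n+1)/2$ in the noise. Their scheme requires dissipation that resolves individual transitions, and the order is linear in the photon number.

In this work we obtain an order that is quadratic in the photon number, using one quadratic jump operator. It is the operator of Ref. [8] with its $\hat p^2$ term removed. Its dark states occupy opposite half-lines of the position quadrature, so we call the encoding the *split cat qubit*. For weak loss, the bit-flip factor changes according to

$$
e^{-2\beta^2}\quad\longrightarrow\quad\left(\frac{e\,\kappa_1}{4\alpha^2\kappa_2}\right)^{\beta^2}.
$$

The member of this family with 3 dB of squeezing is the moon cat of Ref. [10] at deformation $\lambda=1$. To our knowledge, the exact reduction and the high-order suppression have not been reported for that case either.

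Section II fixes the notation, and Section III describes the stabilization mechanism. Section IV introduces the qubit, presents the main results and gives a circuit implementation. Section V discusses their scope. The longer derivations are in the appendices.

## II. Definitions

We consider one bosonic mode with $\hat a=(\hat x+i\hat p)/\sqrt2$ and $\hat n=\hat a^\dagger\hat a$. For $\alpha>0$ and $r\ge0$ we write

$$
\beta=\alpha e^r,\qquad \mu=\beta^2,\qquad z=\mu-1,
$$

and we assume $\mu>1$. In terms of the rescaled position $q=e^r x/\sqrt2$ and $\partial=d/dq$, the operators $\hat a$ and $\hat b=\cosh(r)\hat a+\sinh(r)\hat a^\dagger$ are

$$
\hat a=e^{-r}q+\tfrac12e^{r}\partial,\qquad \hat b=q+\tfrac12\partial. \tag{1}
$$

The jump operator of the SCQ is therefore

$$
\hat b^2-\beta^2=q^2+q\partial+\tfrac12-\mu+\tfrac14\partial^2. \tag{2}
$$

We denote the Lindblad dissipator by $\mathcal D[\hat A]$. Its adjoint acts on observables as

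$$
\mathcal D^\dagger[\hat A]\hat O=\tfrac12\hat A^\dagger[\hat O,\hat A]+\tfrac12[\hat A^\dagger,\hat O]\hat A .
$$

The logical observables are $\hat Z=\operatorname{sgn}(\hat x)$ and $\hat X=(-1)^{\hat n}$. They satisfy the Pauli algebra exactly and factor the oscillator into a qubit and a radial mode with coordinate $|q|$. The rates $\Gamma_{\text{bit-flip}}$ and $\Gamma_{\text{phase-flip}}$ are the decay rates of $\langle\hat Z\rangle$ and $\langle\hat X\rangle$. The symbol $\Gamma(\cdot)$ without a subscript is Euler's gamma function.

## III. Dissipative stabilization with jump operators linear in momentum

Let $\hat A=g(q)\partial+f(q)$ with $f$ and $g$ real. For any function $F(q)$ we have $[F,\hat A]=[\hat A^\dagger,F]=-gF'$, and hence

$$
\mathcal D^\dagger[\hat A]F=\tfrac12(g^2F')'-fgF'. \tag{3}
$$

The position distribution thus follows a closed classical diffusion. This property is familiar from quantum extensions of classical Markov processes [13]. The commutator $[\hat A,\hat A^\dagger]=g(2f-g')'$ is also a function of $q$, which gives a second identity,

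$$
\mathcal D^\dagger[\hat A](\hat A^\dagger F\hat A)=-\hat A^\dagger\left([\hat A,\hat A^\dagger]F-\mathcal D^\dagger[\hat A]F\right)\hat A. \tag{4}
$$

Both $\hat a$ and $\hat a^\dagger$ belong to this class. The operator (2) fails to do so only because of its last term. We therefore choose

$$
\hat L=\hat b^2-\beta^2+\tfrac12e^{-2r}\hat p^2=q^2+q\partial+\tfrac12-\mu. \tag{5}
$$

The term $q\partial+\frac12$ generates dilations, which map each half-line to itself. Hence $\hat L$ and $\hat L^\dagger$ commute with both $\hat X$ and $\hat Z$, and act only on the radial mode. On $q>0$ there is a single dark state,

$$
\psi(q)=\sqrt{\frac{2}{\Gamma(\mu)}}\;q^{\mu-1/2}e^{-q^2/2},\qquad \langle q^{2l}\rangle=\frac{\Gamma(\mu+l)}{\Gamma(\mu)}. \tag{6}
$$

Equation (3) becomes

$$
\mathcal G_0F\equiv\mathcal D^\dagger[\hat L]F=\tfrac12(q\partial)^2F+(\mu-q^2)\,q\partial F. \tag{7}
$$

This is a standard process with multiplicative noise [14]. Its diffusion coefficient vanishes at the origin, which it never reaches.

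To find the confinement gap, we use $\hat L+\hat L^\dagger=2(q^2-\mu)$ and $[\hat L,\hat L^\dagger]=4q^2$. They imply

$$
\hat L\hat L^\dagger=(\hat L+2)^\dagger(\hat L+2)+4z, \tag{8}
$$

which is the shape invariance of the Morse potential [15] in the variable $\ln q$. The nonzero spectrum of $\hat L^\dagger\hat L$ therefore starts at or above $4(\beta^2-1)$, matching the SCQ at leading order.

Convergence follows from a weighted version of the Lyapunov argument of Ref. [16]. Define

$$
v=\frac1{12z}+\frac1{6q^2},\qquad \hat M=\hat L^\dagger v\hat L .
$$

Since $\mathcal G_0q^{-2}=2-2zq^{-2}$, we have

$$
4q^2v-\mathcal G_0v=\frac13\left(\frac{q^2}{z}+1+\frac z{q^2}\right)\ge\max\{1,\,2zv\}. \tag{9}
$$

By Eq. (4), $\langle\hat M\rangle$ decays at least as fast as $e^{-2z\kappa_2t}$ under $\kappa_2\mathcal D[\hat L]$. By Eq. (8), the population outside the dark space is at most $3\langle\hat M\rangle$. States with finite $\langle\hat M\rangle$ are dense and the evolution is contractive, so every state converges to the dark space.

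## IV. Application: Split Cat Qubit

### A. Introduction

The logical states $|0_L\rangle$ and $|1_L\rangle$ have the wave function $\psi(|q|)$ on $q>0$ and $q<0$, respectively, and vanish on the other half-line. For large $\beta$, their peaks have the positions and widths of the squeezed states $|\pm\alpha,r\rangle$.

Equation (6) gives $\|\psi'\|^2=1+1/(4z)$. The mean photon number is then

$$
\bar n=\alpha^2+\frac{e^{2r}}4\left(1+\frac1{4z}\right)-\frac12 . \tag{10}
$$

It differs from the SCQ value $\alpha^2+\sinh^2r$ by $e^{2r}/(16z)-e^{-2r}/4$. Minimizing it over $r$ at fixed $\beta$ yields

$$
\bar n^2+\bar n=\beta^2+\frac1{4(\beta^2-1)}. \tag{11}
$$

Two photons thus allow $\beta^2\approx5.95$, and four photons allow $\beta^2\approx19.99$.

### B. Main Results

We study the master equation $\dot{\hat\rho}=\mathcal L\hat\rho$ with

$$
\begin{aligned}
\mathcal L\hat\rho={}&-i\left[\Delta\hat n+K\hat a^{\dagger2}\hat a^2+\Omega_Z(\hat a+\hat a^\dagger),\hat\rho\right]+\kappa_2\mathcal D[\hat L_s]\hat\rho\\
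&+\kappa_-\mathcal D[\hat a]\hat\rho+\kappa_+\mathcal D[\hat a^\dagger]\hat\rho+\kappa_\phi\mathcal D[\hat n]\hat\rho .
\end{aligned}\tag{12}
$$

Here $\kappa_-=\kappa_1(1+n_{\rm th})$ and $\kappa_+=\kappa_1n_{\rm th}$. The model contains every noise process of Ref. [8], as well as a detuning $\Delta$ and the gate drive $\Omega_Z$. The operator $\hat L_s=\hat L+\frac s4\partial^2$, with $0\le s\le1$, allows for incomplete removal of the $\hat p^2$ term. The split cat has $s=0$ and the SCQ has $s=1$.

#### 1. Bit- and phase-flip error rates with single-photon loss and gain

Let $\Delta=K=\kappa_\phi=s=0$. The drive commutes with functions of $q$, and all three remaining jump operators obey Eq. (3). Adding their contributions gives

$$
\mathcal L^\dagger F=\frac{\kappa_2}{2P}\left[(q^2+\varepsilon)PF'\right]',\qquad P(q)=(q^2+\varepsilon)^{m-1/2}e^{-q^2}, \tag{13}
$$

where

$$
\varepsilon=\frac{(\kappa_-+\kappa_+)e^{2r}}{4\kappa_2},\qquad m=\beta^2+\varepsilon-\frac{\kappa_1}{2\kappa_2}. \tag{14}
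$$

No approximation has been made. The stationary density $P$ is of order $\varepsilon^{m-1/2}$ at the origin, because only the noise drives diffusion there. This bottleneck sets the bit-flip rate.

**Theorem 1.** *Let $\Delta=K=\kappa_\phi=s=0$, $\varepsilon>0$ and $m\ge5/2$. For the initial state $|0_L\rangle$, $\langle\hat Z\rangle_t$ decays exponentially at long times, at a rate that satisfies*

$$
e^{-5\varepsilon}\,\Gamma_*\le\Gamma_{\text{bit-flip}}\le\Gamma_*,\qquad 
\Gamma_*=\kappa_2\,\frac{2\,\Gamma(m+\frac12)}{\sqrt\pi\,\Gamma(m)^2}\,\varepsilon^m. \tag{15}
$$

The proof is in Appendix B. For $\varepsilon=10^{-3}$ the two bounds differ by half a percent. The inequality $\Gamma(m+\frac12)\le\sqrt m\,\Gamma(m)$ and Stirling's lower bound give

$$
\Gamma_{\text{bit-flip}}\le\frac{\sqrt2}{\pi}\,\kappa_2\,m\left(\frac{e\varepsilon}{m}\right)^m. \tag{16}
$$

For weak noise, $m\simeq\beta^2$ and $\varepsilon/m\simeq(\kappa_-+\kappa_+)/(4\alpha^2\kappa_2)$. The suppression factor $\gamma$, defined by $\Gamma_{\text{bit-flip}}\propto e^{-\gamma\alpha^2}$, is then

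$$
\gamma\simeq e^{2r}\ln\frac{4\alpha^2\kappa_2}{e(\kappa_-+\kappa_+)} ,
$$

in place of $2e^{2r}$. It grows without bound with the confinement rate. It also grows with $\alpha$, so the suppression is faster than exponential in $\alpha^2$ at fixed rates.

For comparison, the first-order rate of the SCQ under pure loss obeys (Appendix E)

$$
\Gamma^{\rm SCQ}_{\text{bit-flip}}\ge\kappa_-\frac{\sinh^2r}{\sinh(2\beta^2)}. \tag{17}
$$

Table I evaluates both formulas.

**Table I.** Values of Eqs. (10), (15) and (17) for pure loss with $\kappa_-/\kappa_2=10^{-3}$. Rates are in units of $\kappa_2$.

| $e^{2r}$ | $\alpha^2$ | $\bar n$, SCQ | $\bar n$, split cat | Bit-flip rate, SCQ | Bit-flip rate, split cat |
|---|---|---|---|---|---|
| 2 (3 dB) | 2 | 2.13 | 2.04 | $8.4\times10^{-8}$ | $2.3\times10^{-14}$ |
| 4 (6 dB) | 1.5 | 2.06 | 2.05 | $6.9\times10^{-9}$ | $2.2\times10^{-20}$ |
| 2 (3 dB) | 4 | 4.13 | 4.02 | $2.8\times10^{-11}$ | $2.4\times10^{-30}$ |

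In Eq. (12), only loss and gain change the parity, and

$$
\mathcal L^\dagger\hat X=-2[\kappa_-\hat n+\kappa_+(\hat n+1)]\hat X .
$$

To first order, both qubits therefore have

$$
\Gamma_{\text{phase-flip}}=2\kappa_-\bar n+2\kappa_+(\bar n+1). \tag{18}
$$

At equal photon number, the reduction in bit flips costs nothing in phase flips.

#### 2. Influence of dephasing, Kerr evolution and miscalibration

The remaining terms of Eq. (12) couple position to momentum, so Eq. (13) no longer applies. The high-order suppression nevertheless survives. We collect the imperfections in the parameter

$$
\eta=\frac{\kappa_-+\kappa_++|\Delta|}{\kappa_2}+s+\sqrt{\frac{\kappa_\phi+|K|}{\kappa_2}} . \tag{19}
$$

**Theorem 2.** *Let $j$ be an integer with $2\le j<\beta^2$. There are constants $C$ and $\eta_0>0$, depending only on $j$, $\beta$, $r$ and $\Omega_Z/\kappa_2$, such that for $\eta\le\eta_0$, every initial state in the code space and all $t\ge0$,*

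$$
\left|\langle\hat Z\rangle_t-\langle\hat Z\rangle_0\right|\le C\,\eta^{\,j}\,(1+\kappa_2t). \tag{20}
$$

The proof is in Appendices A and C. It first bounds the $j$th moment of the photon number, on which dephasing and Kerr evolution have no direct effect. It then shows that the population within a distance of order $\sqrt\eta$ of the origin remains $O(\eta^j)$.

Bit flips thus appear no earlier than order $j$ in loss, gain, detuning and miscalibration, and order $j/2$ in dephasing and Kerr nonlinearity. This holds with all these processes acting together. The dephasing contribution is of first order for the SCQ [8,9], whereas here the first-order term vanishes once $\beta^2>3$. With four photons, Eq. (11) permits $j=19$.

#### 3. Autonomous correction of phase flips

A loss event applies $\hat Z$ to the qubit and may also excite the radial mode. Xu *et al.* [9] proposed undoing this error with a jump operator that itself flips the parity. For the SCQ, this lowers the phase-flip rate from $2\kappa_-\bar n$ to about $2\kappa_-\alpha^2$. We apply their idea by replacing $\hat L$ with $\hat Z\hat L$.

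The two dissipators act identically on functions of $q$, so Eq. (13) and Theorem 1 are unchanged. We treat phase flips to first order in $\kappa_-$, as in Ref. [9]. For pure loss and $\beta^2>2$, Appendix D gives

$$
\Gamma_{\text{phase-flip}}\le2\kappa_-\left[\alpha^2+\frac{e^{2r}}{8(\beta^2-2)}+\frac{e^{-2r}}4\right]. \tag{21}
$$

At the operating point of Ref. [9], $\alpha^2=1$ and $e^{2r}\approx14$, the bracket is about $1.16$ while $\bar n\approx4$.

The operator $\hat Z\hat L$ is an idealization, and for the SCQ the proposed approximations to such an operator degrade the bit-flip protection [11]. We therefore also treat the cubic polynomial $q\hat L/\beta$, which has exactly the same kernel as $\hat L$. For $\beta^2\ge3$, Appendix D shows that it gives

$$
\Gamma_{\text{bit-flip}}=O\!\left(\kappa_2\,\varepsilon^{(\beta^2+1)/2}\right)\qquad(\varepsilon\to0), \tag{22}
$$

and that it satisfies Eq. (21) with an additional term $O(\alpha^{-2})$ in the bracket.

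#### 4. Bias-preserving $Z$ gate

The drive $\Omega_Z$ does not appear in Eq. (13). Under loss and gain, the bit-flip probability during the gate therefore equals that of an idle qubit, for any pulse shape and amplitude. The same holds for the $ZZ$ gate generated by $\hat x_1\hat x_2$.

To find the nonadiabatic phase error, we switch off the noise and apply a constant drive for a time $T$. On observables $|0\rangle\langle1|\otimes F(|q|)$, the generator acts as $\kappa_2\mathcal G_0+4i\Omega_Ze^{-r}|q|$. By the Feynman–Kac formula, the qubit undergoes a $Z$ rotation by the random angle

$$
\Theta=4\Omega_Ze^{-r}\int_0^Tq_t\,dt,
$$

where $q_t>0$ is the stationary process generated by $\kappa_2\mathcal G_0$. With target angle $\theta=\mathbb E\Theta$, the error probability is $\mathbb E\sin^2[(\Theta-\theta)/2]\le\operatorname{Var}(\Theta)/4$.

The Dirichlet form of $-\mathcal G_0$ is $\frac12\|\hat L F\psi\|^2$, so Eq. (8) bounds its gap from below by $2z$. This has two consequences:

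$$
\operatorname{Var}\int_0^Tq_t\,dt\le\frac{T\operatorname{Var}(q)}{z\kappa_2},\qquad \operatorname{Var}(q)\le\frac{\langle q^2\rangle}{4z}.
$$

The second implies $\operatorname{Var}(q)/\langle q\rangle^2\le1/(4z-1)$. Hence

$$
p_Z^{\rm NA}\le\frac{\theta^2}{4\kappa_2T(\beta^2-1)(4\beta^2-5)}. \tag{23}
$$

For $\theta=\pi$ and large $\beta$, this approaches the SCQ value $\pi^2/(16\beta^4\kappa_2T)$ [8]. The gate speedup from squeezing is retained.

### C. Circuit QED Implementation

The circuit of Ref. [8], based on Ref. [3], couples the storage mode to a lossy buffer $\hat w$. Three flux tones and a buffer drive set the coefficients of the jump operator

$$
c_1\hat a^2+c_2\hat a^{\dagger2}+c_3\hat a^\dagger\hat a-c_0 .
$$

The SCQ uses $(c_1,c_2,c_3)=(\cosh^2r,\sinh^2r,\sinh2r)$. Equation (5) requires

$$
c_1=\frac{e^{2r}+2}4,\qquad c_2=\frac{e^{2r}-2}4,\qquad c_3=\frac{e^{2r}}2,\qquad c_0=\beta^2-\frac{e^{2r}}4. \tag{24}
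$$

The circuit and the pump frequencies are unchanged, and $c_1+c_2+c_3=e^{2r}$ in both cases. At $e^{2r}=2$ the second tone is absent, and one obtains the moon cat with $\lambda=1$.

The calibration condition is $c_3=c_1+c_2$. Errors in the real amplitudes shift $\kappa_2$, $r$ and $\beta$, and introduce

$$
s=\frac{(c_1+c_2)^2-c_3^2}{(c_1-c_2)^2}.
$$

Theorem 2 covers $s\ge0$, so the third tone should err on the weak side.

The full interaction $g(\hat L\hat w^\dagger+\hat L^\dagger\hat w)$ also commutes with $\hat Z$. The conservation of $\hat Z$ by the stabilization therefore requires neither adiabatic elimination nor a cold buffer. Our rates, however, refer to the single-mode model (12).

## V. Discussion and Conclusion

Removing the $\hat p^2$ term from the squeezed cat dissipator makes the sign of the position an exactly conserved quantity. The bit-flip rate under loss and gain changes from first order in the noise to order $\beta^2$, and Eq. (15) determines it nonperturbatively. The phase-flip rate, confinement gap and $Z$-gate error agree with those of the SCQ at leading order.

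Several limitations remain. The constants in Theorem 2 are not explicit, so it bounds the order of suppression without predicting a rate at given $K$ or $\kappa_\phi$. Because these two processes enter with a lower guaranteed order, they may dominate in a device, and Table I should be read as the loss contribution alone. Indeed, the factor $\gamma=4.3$ measured at $\lambda=1.04$ in Ref. [10] is well below what loss and gain alone would give at $\lambda=1$. That experiment corresponds to $s<0$, which we do not cover. We have also not treated pump phase errors, the cross-Kerr coupling to the buffer [17], or the CNOT gate.

## Appendix A: Photon-number moments

In Appendices A and C we set $\kappa_2=1$ and write $\hat N=\hat n+1$ and $k=-i\partial$. Operator inequalities are inequalities of quadratic forms on Schwartz functions. The positive constants $c$ and $C$ may change from line to line, and depend only on $j$, $\mu$, $r$ and $\Omega_Z$. We use the standard fact that a Hermitian polynomial $\hat R$ of degree $d$ in $q$ and $k$ satisfies $\pm\hat R\le C\hat N^{d/2}$.

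We claim that, for every integer $j\ge2$,

$$
\mathcal L^\dagger\hat N^j\le-\left[2j(\mu-j)-C\eta\right]\hat N^j+C\hat N^{j-1/2}. \tag{A1}
$$

*Highest degree.* The map $\mathcal D^\dagger[\hat L_s]$ raises the degree of a polynomial by at most two. The quadratic part of the Weyl symbol of $\hat L_s$ is $A+iB$, with $A=q^2-sk^2/4$ and $B=qk$. At highest degree, commutators reduce to Poisson brackets, so the leading symbol $O$ is mapped to

$$
B\{O,A\}-A\{O,B\}=-\left(q^2+\tfrac s4k^2\right)(q\partial_q+k\partial_k)O. \tag{A2}
$$

*Highest derivative.* Using $\hat L^\dagger=-\hat L+2(q^2-\mu)$, we have

$$
\mathcal D^\dagger[\hat L]\hat O=\tfrac12[[\hat O,\hat L],\hat L]+(q^2-\mu)[\hat O,\hat L]+[q^2,\hat O]\hat L .
$$

None of these terms raises the order of a differential operator. In particular,

$$
\mathcal D^\dagger[\hat L]\partial^{2j}=2j(j-\mu-q^2)\partial^{2j}+\text{lower derivatives}. \tag{A3}
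$$

*Remainder.* Consider

$$
\hat R=\mathcal D^\dagger[\hat L]\hat N^j+2j\,q\hat N^jq+2j(\mu-j)\hat N^j .
$$

This operator is Hermitian, real and even under parity, so its Weyl symbol is a polynomial in $q^2$ and $k^2$. By Eq. (A2) its degree is at most $2j$. By Eq. (A3) it has no term $k^{2j}$. Every monomial of degree $2j$ therefore contains $q^2$, and

$$
\hat R=q\hat R_1q+\hat R_2,
$$

with $\hat R_1$ and $\hat R_2$ Hermitian of degree at most $2j-2$. Now $\hat R_1\le2j\hat N^j+C$ and $q^2\le C\hat N^{j-1}$, which gives

$$
\mathcal D^\dagger[\hat L]\hat N^j\le-2j(\mu-j)\hat N^j+C\hat N^{j-1}.
$$

*Imperfections.* By Eq. (A2), replacing $\hat L$ with $\hat L_s$ adds the negative operator $-\frac12js\,k\hat N^jk$ and a remainder bounded by $Cs\hat N^j$. Detuning, Kerr evolution and dephasing annihilate $\hat N^j$. Loss contributes a nonpositive term, gain at most $2^j\kappa_+\hat N^j$, and the drive a polynomial of degree $2j-1$. This proves Eq. (A1).

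To justify differentiating expectation values, we use the generation theorem of Gondolf, Möbus and Rouzé [18, Theorem 3.1]. It applies to a Lindbladian with polynomial Hamiltonian and jump operators that satisfies $\mathcal L^\dagger\hat N^j\le\omega_j\hat N^j$ on finite Fock superpositions, for arbitrarily large $j$. It states that the closure generates a positive, trace-preserving semigroup that is strongly continuous in each norm $\|\hat N^{j/2}\hat\rho\hat N^{j/2}\|_1$. Equation (A1) verifies the hypothesis. All our Heisenberg equations for Eq. (12) are therefore valid for initial states with finite Fock support.

For $j<\mu$ and small $\eta$, Eq. (A1) yields $\mathcal L^\dagger\hat N^j\le-c\hat N^j+C$. Code states have finite $\langle\hat N^j\rangle$, since $\partial^j\psi\sim q^{\mu-j-1/2}$ is square integrable at the origin. Their Fock truncations thus satisfy

$$
\sup_{t\ge0}\langle\hat N^j\rangle_t\le C, \tag{A4}
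$$

uniformly in the cutoff. Statements about bounded observables pass to the code states by trace-norm contractivity.

## Appendix B: Bit-flip rate under loss and gain

The diffusion (13) is smooth, nondegenerate and nonexplosive, so it uniquely determines the position distribution. Its generator is self-adjoint in $L^2(P\,dq)$. Odd functions correspond to a Dirichlet condition at the origin. Writing $w=q^2+\varepsilon$, the bottom of the odd spectrum is

$$
\lambda_1=\inf_{h(0)=0}\frac{\frac{\kappa_2}2\int_0^\infty wP\,h'^2\,dq}{\int_0^\infty P\,h^2\,dq}. \tag{B1}
$$

The positive Dirichlet Green operator has trace

$$
\tau=\frac2{\kappa_2}\int_0^\infty\frac{dq}{wP(q)}\int_q^\infty P(u)\,du, \tag{B2}
$$

which we show below to be finite. The odd spectrum is therefore discrete, and $\lambda_1\ge1/\tau$. The lowest eigenfunction is positive on $q>0$. It overlaps both $\operatorname{sgn}(q)$ and the initial density divided by $P$, which lies in $L^2(P\,dq)$. Hence $\Gamma_{\text{bit-flip}}=\lambda_1$.

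*Upper bound.* Choose

$$
h(q)=\int_0^q(u^2+\varepsilon)^{-m-1/2}du,\qquad h_\infty=h(\infty)=\frac{\sqrt\pi\,\Gamma(m)}{2\,\Gamma(m+\frac12)}\,\varepsilon^{-m}.
$$

The numerator in Eq. (B1) is at most $\kappa_2h_\infty/2$. Substituting $u=\sqrt\varepsilon\sinh\xi$ and using $\cosh(\xi+\xi')\ge\cosh\xi\cosh\xi'$ for $\xi,\xi'\ge0$ gives

$$
h_\infty-h(q)\le h_\infty(\varepsilon/w)^m .
$$

Thus $h\ge h_\infty q^2/w$. For $m\ge5/2$, the denominator is at least

$$
h_\infty^2\int_0^\infty q^4w^{m-5/2}e^{-q^2}dq\ge\tfrac12h_\infty^2\Gamma(m).
$$

It follows that $\lambda_1\le\kappa_2/[h_\infty\Gamma(m)]=\Gamma_*$.

*Lower bound.* Put $\sigma=m-\frac12$. The substitution $t=u^2-q^2$ and Minkowski's inequality give

$$
e^{q^2}\int_q^\infty P\,du\le\frac12\int_0^\infty(t+w)^\sigma t^{-1/2}e^{-t}dt\le\frac12\left[\Gamma(m)^{1/\sigma}+\pi^{1/(2\sigma)}w\right]^\sigma .
$$

We insert this into Eq. (B2) and apply Minkowski's inequality again, now with the measure $dq/w$ of total mass $\pi/(2\sqrt\varepsilon)$. The result is

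$$
\tau\le\frac{(1+\vartheta\varepsilon)^\sigma}{\Gamma_*},\qquad\vartheta^\sigma=\frac{\pi\,\Gamma(m+\frac12)}{\Gamma(m)^2}.
$$

The inequalities $\Gamma(m+\frac12)\le\sqrt m\,\Gamma(m)$ and $\Gamma(m)\ge\sqrt{2\pi}\,m^\sigma e^{-m}$ imply

$$
\sigma\vartheta\le e\,(\pi em/2)^{1/(2m-1)} .
$$

The right side decreases for $m\ge5/2$ and is below $5$ at $m=5/2$. Hence $\tau\le e^{5\varepsilon}/\Gamma_*$, which proves Theorem 1.

## Appendix C: Bit flips under general noise

For $\eta=0$, $\hat Z$ is conserved. Otherwise, let $\delta^2=\eta/\zeta$, where $\zeta\le1$ is a small constant fixed below, and take $\eta_0\le\zeta$. Define

$$
y=\frac q\delta,\qquad\varrho=\sqrt{1+y^2},\qquad f=\varrho^{-2j},\qquad u=\frac{y^2}{\varrho^2},\qquad\hat W=f+\delta^{2j}\hat N^j .
$$

Note that $\|\partial_y^j\phi\|^2\le C\delta^{2j}\langle\phi|\hat N^j|\phi\rangle$.

*Step 1: two functional inequalities.* On an interval $I$ of length $\ell$, the standard interpolation inequality states that, for $0\le l\le j$,

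$$
\ell^{2l-2j}\int_I|\partial_y^l\phi|^2\le C\int_I\left(\ell^{-2j}|\phi|^2+|\partial_y^j\phi|^2\right).
$$

We sum it over $[-1,1]$ and the dyadic intervals $\pm[2^i,2^{i+1}]$, $i\ge0$, on which $\ell$ is comparable to $\varrho$. This gives

$$
\|\varrho^{\,l-j}\partial_y^l\phi\|^2\le C\langle\phi|\hat W|\phi\rangle . \tag{C1}
$$

We also use the Poincaré inequality

$$
\int_{-2}^2|\phi|^2\le C\int_1^2|\phi|^2+C\int_{-2}^2|\partial_y^j\phi|^2 .
$$

It follows from Taylor's formula, because a polynomial of degree below $j$ is controlled by its norm on $[1,2]$. Since $u\ge\frac12$ for $|y|\ge1$, we obtain

$$
f\le C\left(uf+\delta^{2j}\hat N^j\right). \tag{C2}
$$

*Step 2: the confinement empties the neighborhood of the origin.* Equation (7) gives

$$
\mathcal G_0f=-2j\left[\mu-q^2-ju+(1-u)\right]uf\le-2j(\mu-j-q^2)\,uf .
$$

Where $q^2\le(\mu-j)/2$, this is at most $-j(\mu-j)uf$. Elsewhere, $q^2f\le\delta^{2j}q^{2-2j}\le C\delta^{2j}$. Together with Eq. (C2), this yields

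$$
\mathcal G_0f\le-cf+C\delta^{2j}\hat N^j. \tag{C3}
$$

*Step 3: the imperfections are relatively small.* Let $G(y)$ satisfy $|G^{(l)}|\le C\varrho^{-2j-l}$ for $1\le l\le5$, as $f$ does. The drive commutes with $G$. Expanding the other commutators expresses $\mathcal L^\dagger G-\mathcal G_0G$ as a finite sum of terms

$$
q^i(\partial^lG)\,\partial^h=\delta^{-d}\,y^iG^{(l)}(y)\,\partial_y^h,\qquad d=l+h-i,
$$

with $l\ge1$ and $h\le3$. The weight $d$ counts derivatives minus powers of $q$. Its possible values and the sizes of the coefficients are as follows.

| Origin of the term | Weight $d$ | Coefficient |
|---|---|---|
| Loss, gain, detuning, terms linear in $s$ | $0,2$ | $O(\eta)$ |
| Dephasing, Kerr evolution, terms quadratic in $s$ | $0,2,4$ | $O(\eta^2)$ |

Negative weights do not occur, because pure powers of $q$ commute with $G$. Each coefficient multiplied by $\delta^{-d}$ is therefore $O(\zeta)$. Moreover, $d\ge0$ implies $|y^iG^{(l)}|\le C\varrho^{\,h-2j}$.

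If $h\le j$, the expectation of $y^iG^{(l)}\partial_y^h$ is bounded by

$$
C\,\|\varrho^{-j}\phi\|\,\|\varrho^{\,h-j}\partial_y^h\phi\| .
$$

The only other case is $h=3$, $j=2$. There, one integration by parts gives the bound

$$
C\left(\|\varrho^{-1}\partial_y\phi\|+\|\varrho^{-2}\phi\|\right)\|\partial_y^2\phi\| .
$$

Equation (C1) controls both expressions, so

$$
\pm\left(\mathcal L^\dagger G-\mathcal G_0G\right)\le C\zeta\,\hat W. \tag{C4}
$$

*Step 4: population near the origin.* Take $G=f$ and fix $\zeta$ so that $C\zeta\le c/2$. Equations (C3), (C4) and (A4) give

$$
\frac d{dt}\langle f\rangle\le-\frac c2\langle f\rangle+C\delta^{2j}.
$$

In a code state,

$$
\langle f\rangle_0\le\delta^{2j}\langle q^{-2j}\rangle=\delta^{2j}\,\frac{\Gamma(\mu-j)}{\Gamma(\mu)},
$$

and twice this bound holds for all sufficiently large Fock truncations. Hence $\langle\hat W\rangle_t\le C\delta^{2j}$ for all $t$.

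*Step 5: flux through the origin.* Let $S(y)$ be a fixed smooth, odd, nondecreasing function equal to $\operatorname{sgn}(y)$ for $|y|\ge1$. Then $|S-\hat Z|\le2^jf$ and $|\mathcal G_0S|\le Cf$. Equation (C4) with $G=S$ gives $\pm\mathcal L^\dagger S\le C\hat W$. Therefore

$$
\left|\langle\hat Z\rangle_t-\langle\hat Z\rangle_0\right|\le2^j\left(\langle f\rangle_t+\langle f\rangle_0\right)+C\int_0^t\langle\hat W\rangle_{t'}\,dt'\le C\delta^{2j}(1+t).
$$

Removing the Fock cutoff and substituting $\delta^2=\eta/\zeta$ proves Theorem 2.

## Appendix D: Parity-flipping dissipators

After an isolated loss event, the radial state is $\hat a\psi/\sqrt{\bar n}$. Let $\mathcal N$ be the number of engineered jumps that follow. Each jump applies $\hat Z$, so a phase flip remains exactly when $\mathcal N$ is even. To first order in $\kappa_-$,

$$
\Gamma_{\text{phase-flip}}=2\kappa_-\bar n\Pr(\mathcal N\text{ even}).
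$$

Every nonnegative integer variable satisfies

$$
\Pr(\mathcal N\text{ even})\le\mathbb E\mathcal N-1+2\Pr(\mathcal N=0).
$$

Only the dark component never jumps, so $\bar n\Pr(\mathcal N=0)=e^{-2r}\langle q\rangle^2\le\alpha^2$. Thus

$$
\Gamma_{\text{phase-flip}}\le2\kappa_-\left(\bar n\,\mathbb E\mathcal N-\bar n+2\alpha^2\right). \tag{D1}
$$

*The operator $\hat Z\hat L$.* Equations (4) and (9) give $\mathcal D^\dagger[\hat L]\hat M\le-\hat L^\dagger\hat L$. Hence

$$
\mathbb E\mathcal N=\kappa_2\int_0^\infty\langle\hat L^\dagger\hat L\rangle_t\,dt\le\langle\hat M\rangle_0 .
$$

With $\nu=\mu-\frac12$, we have

$$
\hat L\hat a\psi=\left[e^{-r}q-\tfrac12e^r(q+\nu/q)\right]\psi .
$$

The moments (6) give

$$
\langle vq^2\rangle=\frac14+\frac1{12z},\qquad\langle v(q^2+\nu)\rangle=\frac12+\frac5{24z},
$$

$$
\langle v(q+\nu/q)^2\rangle=1+\frac1{4z}+\frac1{2(z-1)}-\frac1{8z(z-1)}+\frac1{48z^2}.
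$$

The last two terms have a negative sum, and $e^{-2r}/(12z)\le5/(24z)$. Therefore

$$
\bar n\,\mathbb E\mathcal N\le\frac{e^{2r}}4\left[1+\frac1{4z}+\frac1{2(z-1)}\right]-\frac12+\frac{e^{-2r}}4 . \tag{D2}
$$

Inserting Eqs. (D2) and (10) into Eq. (D1) gives Eq. (21).

*The cubic operator.* The number of jumps does not depend on normalization, so take $\hat A=q\hat L$. Then

$$
[\hat A,\hat A^\dagger]=6q^4-(2\mu+1)q^2,\qquad\mathcal D^\dagger[\hat A]F=q^2(\mathcal G_0+q\partial)F .
$$

Since $\hat M=\hat A^\dagger(v/q^2)\hat A$, Eq. (4) gives, for $z\ge2$,

$$
\mathcal D^\dagger[\hat A]\hat M=-\frac13\hat A^\dagger\left(\frac{q^2}z+1-\frac1{4z}+\frac{z-3/2}{q^2}\right)\hat A\le-\left(1-\frac{13}{12z}\right)\hat A^\dagger\hat A .
$$

The last step uses $q^2/z+(z-\frac32)/q^2\ge2\sqrt{1-3/(2z)}\ge2-3/z$. The bound (D2) is thus divided by $1-13/(12z)$, which adds $O(e^{2r}/z)=O(\alpha^{-2})$.

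For bit flips, Eq. (3) applied to $q\hat L/\beta$, $\hat a$ and $\hat a^\dagger$ gives the generator $P^{-1}\partial\,DP\,\partial$. With $\ell^4=\mu\varepsilon$, its coefficients are

$$
D=\frac{\kappa_2}{2\mu}(q^4+\ell^4),\qquad
P=(q^4+\ell^4)^{\nu/2}\exp\!\left[-q^2+\frac{\mu(m-\mu)}{\ell^2}\arctan\frac{q^2}{\ell^2}\right].
$$

The last term in the exponent is $O(\sqrt\varepsilon)$ uniformly in $q$. For the trial function $h=\min(q/\ell,1)$, we find $\int_0^\infty DPh'^2=O(\kappa_2\ell^{2\mu+2})$, while $\int_0^\infty Ph^2\to\Gamma(\mu)/2$. The variational principle then gives Eq. (22).

## Appendix E: First-order rate of the squeezed cat qubit

First-order rates for the SCQ were obtained in Ref. [11]. We include a short derivation of Eq. (17) to fix the conventions of the comparison.

Let $J(\xi,\omega)$ be the normally ordered symbol, with $\hat b\to\xi$ and $\hat b^\dagger\to\omega$, of the logical $Z$ observable conserved by $\mathcal D[\hat b^2-\beta^2]$. It is symmetric in its arguments and odd under a simultaneous change of their signs. We normalize it by $J(\beta,\beta)=1$, and symmetry gives $J(\beta,-\beta)=0$.

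On the line $\xi=\beta$, conservation reduces to $J_{\omega\omega}+2\beta J_\omega=0$. At the point $(\beta,\beta)$ this gives

$$
J_\omega=\frac{\beta e^{-2\mu}}{\sinh2\mu},\qquad J_{\omega\omega}=-\frac{2\mu e^{-2\mu}}{\sinh2\mu}.
$$

The first-order decay rate caused by $\mathcal D[\hat b^\dagger\hat b]$ is $\mu/\sinh2\mu$ [2, Eq. (A.9)]. In terms of the symbol, this rate is $\mu(J_{\omega\omega}-J_{\xi\omega})+\beta J_\omega$, so

$$
-J_{\xi\omega}=\frac{1+(2\mu-1)e^{-2\mu}}{\sinh2\mu}.
$$

Finally, the loss operator $\hat a=\cosh(r)\hat b-\sinh(r)\hat b^\dagger$ gives

$$
\Gamma^{\rm SCQ}_{\text{bit-flip}}=\kappa_-\left[\beta J_\omega-\sinh^2(r)\,J_{\xi\omega}-\tfrac12\sinh(2r)\,J_{\omega\omega}\right].
$$

All three contributions are nonnegative, and the second alone implies Eq. (17).
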